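\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{fact}{Myerson's theorem}

\def\Rev{\mathrm{Rev}}
\def\tRev{\widetilde{\mathrm{Rev}}}
\def\E{\mathbb{E}}
\def\supp{\mathrm{supp}}
\def\lv{\underline v}
\def\uv{\overline v}
\def\bm{\mathbf m}

\title{Pre-auction communication without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bidders send cheap-talk messages to a seller, who then runs an optimal auction or takes an outside option. Yan (2026) shows that in symmetric equilibria with monotone strategies the only auction held is a second-price auction, and that it requires a favorable message from every bidder. I study the same game with arbitrary strategies. A symmetric equilibrium has this form if and only if the good never goes to a bidder whose value is below a rival's. A local condition much weaker than monotonicity is sufficient, and it yields a single on-path mechanism even without symmetry. Some condition is indispensable: for every regular prior whose support starts at zero, every number of bidders and every outside option, there is a symmetric equilibrium with discriminatory auctions. With two bidders, discrimination can arise even in pure strategies. The seller's payoff is nevertheless bounded away from her commitment payoff, uniformly over all equilibria.
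\end{abstract}

\section{Introduction}

A seller often sounds out potential buyers before deciding whether to hold an auction. What they say can persuade her to sell, but she can also use it against them when she sets the rules. \citet{yan} models this situation as a cheap-talk game and obtains a sharp prediction. In every symmetric equilibrium in pure monotone strategies, bidders in effect report whether their values exceed a threshold. The seller holds an auction only if all of them do, and that auction is a second-price auction with a common reserve. Although she is free to discriminate, she never does.

Monotonicity is a selection criterion here. Incentives do not impose it, since bidders are indifferent among many messages. Yan gives finite-type examples in which mixed strategies overturn his prediction, but these lie outside his atomless model, and he regards them as knife-edge. One might therefore hope that, with a smooth regular prior, the prediction holds for all symmetric equilibria, or at least for all pure ones. This paper determines which symmetric equilibria have the predicted form and shows that both hopes are false.

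The first result (Theorem \ref{thm:char}) allows arbitrary mixed strategies and message spaces. It shows that symmetric equilibria with a sale come in exactly two kinds. In the first, all types above the reserve communicate in the same way, the only mechanism is a second-price auction, and every bidder has a veto. In the second, the good sometimes goes to a bidder who values it less than a rival does. Nothing lies in between. For instance, no symmetric equilibrium uses only second-price auctions but lets the reserve vary with the messages. Corollary \ref{cor:local} shows that the first kind obtains under a local condition that every piecewise monotone strategy satisfies, and it extends the single-mechanism conclusion to asymmetric equilibria. Yan's theorem is a special case.

The second result (Theorem \ref{thm:mixed}) shows that equilibria of the second kind are pervasive. If the lowest possible value is zero, they exist for \emph{every} regular prior, number of bidders and outside option. If the lowest value is positive, they exist whenever the outside option exceeds an explicit bound, and some bound is needed (Proposition \ref{prop:low}). The force behind Yan's theorem is free riding: a bidder would like to look weak and let others trigger the sale. In the equilibria constructed here, a bidder who looks weak is favored in the auction but is less likely to see one, and the two effects cancel type by type. Theorem \ref{thm:pure} shows that they can cancel without any randomization.

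One of Yan's conclusions survives in full. Whatever the equilibrium, the seller earns less than she would with commitment, and the loss is bounded away from zero (Proposition \ref{prop:gap}).

\subsection{Related Literature}

The model is due to \citet{yan}, whose Theorem 1 is the strongest earlier characterization I know of. I use three of his ideas: all messages that earn a rent must share one reserve; a bidder cannot be excluded at will, because virtual types are undistorted at the top; and, in his Appendix B, a weak message leads to a sale only when it is paired with a strong one.

The game belongs to the literature on cheap talk that began with \citet{cs}. \citet{fg} study talk before bargaining, and \citet{qh} study indicative bids when entry is costly for bidders. A communication strategy is also a market segmentation in the sense of \citet{bbm}, whose equal-revenue segments I use in Theorem \ref{thm:pure}. \citet{abmw} study segmentations of an auction market chosen by an intermediary. \citet{hv} and \citet{klly} let buyers choose their own segments, without competition for a single good.

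Section \ref{sec:model} sets out the model. Section \ref{sec:char} gives the characterization, and Section \ref{sec:disc} constructs discriminatory equilibria. Section \ref{sec:ext} contains two results that apply to all equilibria.

\section{Model}\label{sec:model}

I use the unrestricted regime of \citet{yan}. A seller has one good, and $n\geq2$ risk-neutral bidders have independent values with distribution $F$ on $[\lv,\uv]\subset\mathbb R_+$. The density $f$ is continuous and positive. Write $S=1-F$. The prior is regular, in the sense that $\varphi(v)=v-S(v)/f(v)$ is strictly increasing. Let $p_F$ be the maximizer of $pS(p)$, and let $R_0$ be the optimal auction revenue under the prior.

First, each bidder $i$ privately sends the seller a message $m_i$ from a standard Borel space. His strategy is measurable and may be mixed. The seller forms a posterior $F_{m_i}$, with tail $S_{m_i}(p)=F_{m_i}([p,\infty))$ and highest support point $b_{m_i}$. After the profile $\bm=(m_1,\dots,m_n)$ she runs a mechanism with probability $\rho(\bm)$. Otherwise she takes an outside option worth $c\in(\lv,\uv)$, and the bidders get zero. Running a mechanism forfeits the outside option.

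A mechanism is dominant-strategy incentive compatible and interim individually rational on the supports of the posteriors. As in Yan's Assumption 1, a bidder chooses his best report in the support that his message induces. If $x_i(\cdot\mid\bm)$ and $t_i(\cdot\mid\bm)$ are his interim allocation and payment, a value $v\in\mathbb R$ therefore obtains\footnote{Including the option of getting zero is only a normalization. In an optimal mechanism it matters only for values below the support, which cannot obtain a positive payoff in any case.}
\[
u_i(v\mid\bm)=\max\Big\{0,\ \sup_{\hat v\in\supp F_{m_i}}\big[v\,x_i(\hat v\mid\bm)-t_i(\hat v\mid\bm)\big]\Big\}.
\]
I identify mechanisms that almost surely have the same allocation and interim payments.

For $r\in[p_F,\uv)$, let $R_r(q_1,\dots,q_n)$ be the revenue of the second-price auction with reserve $r$ when bidder $i$'s value is drawn from $F$ conditioned on $[r,\uv]$ with probability $q_i$ and is zero otherwise. This auction is optimal for these distributions. The function $R$ is continuous in all its arguments and strictly increasing in each $q_i$.

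\subsection{Motivating example}

Take Yan's example, with two bidders, values uniform on $[\frac12,2]$ and $c=1$. Then $p_F=1$, $S(1)=\frac23$ and $R_1(q_1,q_2)=q_1+q_2-\frac23q_1q_2$. Suppose that nearly everyone sends a strong message $s$. A small group sends a weak message $w$, and only $\frac58$ of this group have values above $1$. If values above $1$ were uniform in both groups, revenue after $(s,s)$, $(s,w)$ and $(w,w)$ would be close to
\[
\tfrac{28}{27}>1,\qquad \tfrac{73}{72}>1,\qquad \tfrac{95}{96}<1.
\]
The seller would then sell unless both bidders sent $w$, and every type above $1$ would prefer $s$. To restore indifference, the values of the weak group must be tilted downward, so that the optimal auction after $(s,w)$ favors the weak bidder. Theorem \ref{thm:mixed} shows that some tilt compensates every member of the group exactly, and that it is small enough to preserve the three inequalities.

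\subsection{Solution concept}\label{sec:concept}

Let $U_i(v\mid m_i)=\E[\rho(\bm)u_i(v\mid\bm)]$, where the expectation is over the other bidders' messages, and let $U_i(v)=\sup_{m_i}U_i(v\mid m_i)$. These functions are nonnegative, nondecreasing, convex and $1$-Lipschitz. In an \emph{equilibrium}, posteriors are conditional distributions given the messages, the seller acts optimally after every profile, and every type sends only messages that attain $U_i$. An equilibrium is \emph{symmetric} if it is invariant under permutations of the bidders, in which case I drop the index $i$. Statements about equilibrium messages and outcomes are meant almost surely.

Bidder $i$'s \emph{reserve} is $r_i=\max\{v\leq\uv:U_i(v)=0\}$. Following Yan, I call his message $m$ \emph{active} if $b_m>r_i$, and \emph{nonactive} otherwise.

\begin{definition}
An equilibrium is \textnormal{discriminatory} if, with positive probability, the good goes to a bidder whose value is strictly below that of another bidder.
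\end{definition}

Two conventions apply to the equilibria I construct, all of which use finitely many messages. First, any unused message is attributed to type $\uv$, so it gives every type zero. This belief passes Yan's refinement (his Definition 2), which eliminates a type only in favor of a higher one. Second, I define mechanisms on all of $[\lv,\uv]^n$ and check incentives for almost every type. This suffices. The supports of the posteriors cover $[\lv,\uv]$, so after reassigning a null set every type lies in the support of each message he sends. By continuity he is then best responding. Restricting reports to the supports leaves his payoff unchanged and can only lower the payoff from a deviation.

\subsection{Optimal auctions}

Posteriors need not be regular or have densities, so I need optimal auctions for arbitrary distributions. Let $G$ be a distribution on $[0,\uv]$ with tail $S_G$ and highest support point $b_G$. Its monopoly profit at cost $y\geq0$ is
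\[
\pi_G(y)=\max_p\,(p-y)S_G(p).
\]
For $y<b_G$, let $p_G(y)$ be the largest maximizer, which is nondecreasing in $y$. The positive part of the ironed virtual type is $Y_G(v)=\sup\{y\in[0,b_G):p_G(y)\leq v\}$, with $\sup\emptyset=0$. It is nondecreasing and at most $v$. For $v\sim G$ and $0\leq y<b_G$,
\begin{equation}\label{eq:Y}
\{Y_G>y\}=\{v\geq p_G(y)\}\ \text{ a.s.},\qquad \E(Y_G-y)^+=\pi_G(y).
\end{equation}
The following result is due to \citet{myerson}. See \citet{ms} for general distributions and \citet{br} for the link with monopoly pricing.

\begin{fact}
With independent values $v_i\sim G_i$ and $Y_i=Y_{G_i}(v_i)$, the largest revenue of any Bayesian incentive compatible, interim individually rational mechanism is $\Rev(G_1,\dots,G_n)=\E\max_iY_i$. It is attained in dominant strategies by awarding the good to the highest positive $Y_i$, breaking ties uniformly and charging envelope payments. Every optimal mechanism gives each bidder's lowest type zero utility and, when $\max_iY_i>0$, almost surely awards the good to a bidder with the highest $Y_i$.
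\end{fact}

I will use two consequences of \eqref{eq:Y}. First, with $Z=\max_{j\neq i}Y_j$,
\begin{equation}\label{eq:rev}
\Rev(G_1,\dots,G_n)=\E[Z+\pi_{G_i}(Z)].
\end{equation}
Thus revenue is monotone in each $\pi_{G_i}$, is continuous in it for the uniform norm, and is convex in each $G_i$. Second, the right derivative of $\pi_G$ is $-S_G(p_G(y))=-\pi_G(y)/(p_G(y)-y)$, so
\begin{equation}\label{eq:ode}
\pi_G(y)=\pi_G(0)\exp\Big(-\int_0^y\frac{dz}{p_G(z)-z}\Big),\qquad 0\leq y<b_G.
\end{equation}
I write $\pi_m$, $p_m$, $Y_m$ and $\Rev(\bm)$ when the distributions are posteriors.

\section{Equilibrium analysis}\label{sec:char}

Say that bidder $i$ \emph{pools above his reserve} if, conditional on $v_i>r_i$, his message is independent of his value. This places no restriction on lower types.

\begin{theorem}\label{thm:char}
Consider any symmetric equilibrium in which a mechanism is run with positive probability. The following are equivalent.
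\begin{enumerate}
\item[(a)] The equilibrium is not discriminatory.
\item[(b)] Bidders pool above the reserve.
\item[(c)] The only mechanism run is the second-price auction with reserve $r\geq p_F$, and it is run only when all $n$ messages are active. Either the seller runs it after every such profile, or she is indifferent between it and her outside option after every such profile.
\end{enumerate}
When these hold, merging all active messages into one and all nonactive messages into another yields an equilibrium with the same payoffs for the seller and for every bidder type.
\end{theorem}

The intuition is as follows. An optimal auction ranks two bidders by value only if their posteriors have the same shape above the reserve. The seller could avoid discriminating by never holding an auction between messages of different shapes, but she does not want to. A mixed field of bidders raises more revenue than the average of the corresponding homogeneous fields.

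Call a strategy \emph{locally partitional} if for every $v\in[\lv,\uv)$ there is an interval $(v,v+\epsilon)$ on which the strategy is pure and the senders of each message form an interval, possibly empty or a single point. Every pure monotone or piecewise monotone strategy has this property.

\begin{corollary}\label{cor:local}
Consider an equilibrium, symmetric or not, in locally partitional strategies. Each bidder has at most one active message, and at most one mechanism is run. It awards the good to the highest value among the bidders with $v_i>r_i$, where $r_i\geq p_F$. If the equilibrium is symmetric and a mechanism is run with positive probability, then (a)--(c) hold and the merged equilibrium has the same outcome.
\end{corollary}

Under a monotone strategy the senders of the active message form an upper interval, so the corollary contains Theorem 1 of \citet{yan}.

\subsection{Proof}

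The proof has four steps. Omitted arguments are in Appendix \ref{app:proofs}.
\begin{enumerate}
\item All messages of a bidder offer the same utility schedule, up to their highest types.
\item Without discrimination, active messages that meet in an auction have proportional profit functions.
\item The seller's choice of when to sell extends this to all active messages, which gives (b).
\item Under (b), the seller cannot sell when a nonactive message is present.
\end{enumerate}

Let $K_i$ be the closed set of points that have no neighborhood on which $U_i$ is affine. Note that $r_i\in K_i$ if $r_i<\uv$. The first lemma extends Yan's Lemma 1 from the reserve to the whole schedule.

\begin{lemma}\label{lem:menu}
Suppose that bidders best respond and that every mechanism run maximizes revenue. For almost every message $m$ of bidder $i$:
\begin{enumerate}
\item[(i)] $U_i(\cdot\mid m)=U_i$ on $(-\infty,b_m]$, and $\min\supp F_m\leq r_i$.
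\item[(ii)] If $p\in K_i$ and $p<b_m$, then $pS_m(p)\geq p'S_m(p')$ for all $p'>p$. In particular, $F_m([p,p+\epsilon))>0$ for all $\epsilon>0$.
\end{enumerate}
Moreover, $r_i\geq p_F$.
\end{lemma}

Because the prior is atomless, almost every posterior has no atom in any fixed countable set. In particular it has none at $r_i$. Let $\tilde F_m$ be $F_m$ with the mass at or below $r_i$ moved to zero, and put tildes on the objects derived from it.

\begin{lemma}\label{lem:trunc}
In any equilibrium, every mechanism that is run excludes all values $v_i\leq r_i$, and it awards the good to a bidder with the highest $\tilde Y_i$ whenever that is positive. Moreover,
\begin{equation}\label{eq:run}
\rho(\bm)>0\ \Rightarrow\ \Rev(\bm)=\tRev(\bm)\geq c,
\qquad
\tRev(\bm)>c\ \Rightarrow\ \rho(\bm)=1.
\end{equation}
If every bidder pools above his reserve, the mechanism awards the good to the highest value among the bidders with $v_i>r_i$.
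\end{lemma}

\begin{proof}
Since $U_i(r_i)=0$, we have $u_i(r_i\mid\bm)=0$ for almost every $\bm$ with $\rho(\bm)>0$. Lower types then never win and pay nothing in expectation. The mechanism therefore raises the same revenue from the distributions $\tilde F_{m_i}$, if a report of zero is replaced by a draw from $F_{m_i}$ conditioned on $v_i\leq r_i$. On the other hand, $\tilde\pi_m\leq\pi_m$ gives $\tRev\leq\Rev$ at every profile. So the mechanism is also optimal for the $\tilde F_{m_i}$, and Myerson's theorem gives the claim about $\tilde Y_i$. The seller's optimality then gives \eqref{eq:run}. Under pooling, $\tilde Y_i=\varphi(v_i)>0$ for $v_i>r_i$, because $r_i\geq p_F$.
\end{proof}

The next three lemmas concern the equilibrium in Theorem \ref{thm:char}. Since it raises positive revenue, $r<\uv$.

\begin{lemma}\label{lem:pair}
Assume (a). For almost every $\bm$ with $\rho(\bm)>0$, the functions $\tilde\pi_{m_i}$ of the active messages in $\bm$ are proportional to one another.
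\end{lemma}

\begin{lemma}\label{lem:shape}
(a) implies (b).
\end{lemma}

\begin{proof}
Call an active message $m$ \emph{viable} if $\tRev(m,\dots,m)\geq c$. Take a profile that is run, and let $m$ be its active message with the largest $\tilde\pi_m(0)$. By Lemma \ref{lem:pair}, $\tilde\pi_m\geq\tilde\pi_{m_j}$ for every $j$. By \eqref{eq:rev} and \eqref{eq:run}, $m$ is viable. So almost every profile that is run contains a viable message, and viable messages have positive probability.

Let $P_m$ be the distribution function of $\tilde Y_m$. For a profile of viable messages, the inequality of arithmetic and geometric means gives
\[
\tRev(\bm)=\int_0^{\uv}\Big(1-\prod_iP_{m_i}(y)\Big)dy
\ \geq\ \frac1n\sum_i\int_0^{\uv}\big(1-P_{m_i}(y)^n\big)dy\ \geq\ c .
\]
If the first inequality is an equality, the $P_{m_i}$ coincide. Otherwise the profile is run and Lemma \ref{lem:pair} applies. In both cases the $\tilde\pi_{m_i}$ are proportional. By Fubini's theorem, $\tilde\pi_m$ is a multiple of one fixed function for almost every viable $m$. An active message gives some type positive utility, so it leads to a sale with positive probability, in profiles that contain a viable message. By Lemma \ref{lem:pair}, $\tilde\pi_m$ is a multiple of the same function for almost every active $m$.

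Active messages therefore share their highest type, which must be $\uv$. They also share the price $p(y)=y-\tilde\pi_m(y)/\tilde\pi_m'(y+)$. This price maximizes $(p-y)S_m(p)$ over $p\geq r$ for almost every message, trivially so for nonactive ones. Averaging over messages shows that it maximizes $(p-y)S(p)$ over $p\geq r$. Hence $p(\varphi(v))=v$ for $v\in(r,\uv)$, and
\[
S_m(v)=\frac{\tilde\pi_m(\varphi(v))}{v-\varphi(v)} .
\]
So the tails $S_m$ are proportional on $(r,\uv)$ to one another, and thus to their average $S$. This is (b).
\end{proof}

\begin{lemma}\label{lem:veto}
(b) implies (c) and the last assertion of Theorem \ref{thm:char}.
\end{lemma}

Since (c) plainly implies (a), Theorem \ref{thm:char} follows.

\begin{proof}[Proof of Corollary \ref{cor:local}]
A bidder with $r_i=\uv$ has no active message. If $r_i<\uv$, take the interval $(r_i,r_i+\epsilon)$ from the definition of a locally partitional strategy. By Lemma \ref{lem:menu}(ii), almost every active message is sent by types in this interval arbitrarily close to $r_i$. Its senders there form an interval with left endpoint $r_i$. Any two such intervals intersect, so there is only one active message. Hence every bidder pools above his reserve. Now apply Lemma \ref{lem:trunc} and Theorem \ref{thm:char}. In the symmetric case only nonactive messages are merged, and they never lead to a sale.
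\end{proof}

\section{Discriminatory equilibria}\label{sec:disc}

Theorem \ref{thm:char} leaves open whether (a)--(c) can fail. Define
\[
c_0=R_{p_F}(\lv/p_F,\dots,\lv/p_F).
\]
Then $c_0=0$ if $\lv=0$. In general $c_0\leq R_0$, with strict inequality if $p_F>\lv$. In the motivating example $c_0=\frac56$.

\begin{theorem}\label{thm:mixed}
For every regular prior, every $n\geq2$ and every $c\in(\lv,\uv)$ with $c>c_0$, there is a discriminatory symmetric equilibrium. In particular, if $\lv=0$ there is one for every $c$. It uses at most three messages $\ell,w,s$, and the seller runs a mechanism exactly when nobody sends $\ell$ and somebody sends $s$. Her choice of whether to sell is strictly optimal after every on-path profile.
\end{theorem}

These equilibria can benefit the seller when monotone communication is of no use to her.

\begin{corollary}\label{cor:gain}
Let $\lv=0$, and let $c$ be below the optimal revenue from $n-1$ bidders under the prior, as holds for all large $n$. Then every symmetric equilibrium in pure monotone strategies gives the seller $R_0$, while the equilibrium of Theorem \ref{thm:mixed} gives her strictly more.
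\end{corollary}

\begin{proof}
The seller can secure $R_0>c$ by ignoring the messages, so a sale has positive probability. In a monotone equilibrium, $n-1$ bidders above the threshold already yield more than $c$. By (c), there are no nonactive messages, and she learns nothing. In the equilibrium of Theorem \ref{thm:mixed}, the auction that is optimal under the prior is available after every profile, and after $(w,\dots,w)$ it is strictly worse than the outside option.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mixed}}

I fix the behavior of low types, the total probability of $w$, and the profiles after which a mechanism is run. A fixed-point argument then determines which high types send $w$. Finally, I show that the prescribed decisions to sell are optimal when $w$ is rare. Write $\delta_\tau$ for the point mass at $\tau$.

\begin{lemma}\label{lem:param}
There are $\tau\in[\lv,\uv)$ and $q$ with the following properties. Let $H$ be $F$ conditioned on $[\tau,\uv]$, let $r_0=\max\{\tau,p_F\}$, and let $\bar q=S(r_0)/S(\tau)$. Then
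\[
\lv/r_0<q<\bar q,\qquad R_{r_0}(q,\dots,q)<c<R_{r_0}(\bar q,q,\dots,q),
\]
and either $\tau=\lv$ or $\Rev(\delta_\tau,H,\dots,H)<c$.
\end{lemma}

Fix a small $\epsilon>0$, and put $\kappa=S(r_0)/q-S(\tau)>0$. Consider strategies of the following form.
\begin{itemize}
\item A type $v\geq r_0$ sends $w$ with probability $\alpha(v)$, where $\int_{r_0}^{\uv}\alpha\,dF=\epsilon S(r_0)$.
\item A type $v<r_0$ sends $w$ with probability $\epsilon\mathbf 1\{v\geq\tau\}+\epsilon\kappa\mathbf 1\{v\leq qr_0\}/F(qr_0)$.
\item With the remaining probability, types $v\geq\tau$ send $s$ and types $v<\tau$ send $\ell$.
\end{itemize}
Whatever $\alpha$ is, $S_w(r_0)=q$, and $F_s$ is within $O(\epsilon)$ of $H$ in total variation. Moreover,
\begin{equation}\label{eq:floor}
p_s(0)\geq r_0\quad\text{and}\quad p_w(0)\geq r_0.
\end{equation}
To see this, take $0<p<r_0$. Then $S_s(p)/S_s(r_0)\leq S(\max\{p,\tau\})/S(r_0)\leq r_0/p$. The same holds for $w$ when $p>qr_0$. When $p\leq qr_0$, we have $pS_w(p)\leq qr_0=r_0S_w(r_0)$.

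\begin{lemma}\label{lem:fixed}
Suppose a mechanism is run exactly when nobody sends $\ell$ and somebody sends $s$. There are a function $\alpha$ and a symmetric family of revenue-maximizing mechanisms under which bidders best respond.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of admissible $\alpha:[r_0,\uv]\to[0,1]$. It is convex and weak* compact in $L^\infty$. Let $\mathcal X$ consist of the symmetric families of feasible allocation rules on $[\lv,\uv]^n$, one for each profile that is run, in which $x_i$ is nondecreasing in $v_i$, nonincreasing in every other value, and zero for $v_i<r_0$. This set is convex, and it is compact in $L^1$ by Helly's selection theorem. Attach the payments $v_ix_i(v)-\int_{\lv}^{v_i}x_i(z,v_{-i})\,dz$. By \eqref{eq:floor}, for every $\alpha$ the mechanisms in Myerson's theorem belong to $\mathcal X$.

Let $V(\alpha,x)$ be the ex ante expected payments to the seller, and let $d_{\alpha,x}(v)=U(v\mid w)-U(v\mid s)$. Both are integrals of terms that are bounded and $L^1$-continuous in $x$ against products of message probabilities of distinct bidders. These products are bounded and weak* continuous in $\alpha$. So $V$ and each $d_{\alpha,x}(v)$ are jointly continuous. Since the functions $d_{\alpha,x}$ are uniformly Lipschitz, they also depend continuously on $(\alpha,x)$ in the uniform norm. The correspondence
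\[
(\alpha,x)\ \mapsto\ \arg\max_{\alpha'\in\mathcal A}\int_{r_0}^{\uv}\alpha'\,d_{\alpha,x}\,dF\ \times\ \arg\max_{x'\in\mathcal X}V(\alpha,x')
\]
therefore has a closed graph and nonempty convex values. Such a correspondence on a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point \citep{fan,glicksberg}.

At a fixed point the mechanisms maximize revenue. Also, there is a multiplier $\gamma$ such that $d\geq\gamma$ almost everywhere on $\{\alpha>0\}$ and $d\leq\gamma$ almost everywhere on $\{\alpha<1\}$. I claim that $\gamma=0$. Let $a$ be the lowest point in the support of $\alpha\,dF$. Then $U(a\mid w)=0$. Otherwise the seller could withhold the good from senders of $w$ who report less than $a$, which would raise the expected payment of every sender above $a$ and lose no sale. By continuity, $\gamma\leq d(a)\leq0$. The same argument for $s$ and $(1-\alpha)\,dF$ gives $\gamma\geq0$. So almost every type above $r_0$ best responds. Types below $r_0$ get zero from every message.
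\end{proof}

\begin{lemma}\label{lem:limit}
For any choice of these fixed points, $\pi_s\to\pi_H$ and $\pi_w\to(q/\bar q)\pi_H$ uniformly as $\epsilon\to0$. Both $s$ and $w$ are active for small $\epsilon$.
\end{lemma}

By Lemma \ref{lem:limit} and \eqref{eq:rev}, $\Rev(w,\dots,w)$ tends to $R_{r_0}(q,\dots,q)<c$. Revenue at every other profile in $\{s,w\}^n$ tends to at least $R_{r_0}(\bar q,q,\dots,q)>c$. If $\ell$ is used, then $\pi_\ell\leq\pi_{\delta_\tau}\leq\pi_H$, so revenue at any profile containing $\ell$ is at most $\Rev(\delta_\tau,H,\dots,H)+o(1)<c$. For small $\epsilon$ the prescribed decisions are thus strictly optimal, and we have a symmetric equilibrium. After the all-active profile $(w,\dots,w)$ the seller strictly prefers her outside option, so (c) fails. By Theorem \ref{thm:char}, the equilibrium is discriminatory.\qed

\subsection{Pure strategies}

An atomless prior does not by itself allow such equilibria to be purified. The optimal auction depends on the entire posterior, and bidders must remain exactly indifferent. A different construction is needed.

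\begin{theorem}\label{thm:pure}
Let $n=2$, and let $F$ be any regular prior with a Lipschitz density and $p_F>\lv$. For every $c$ in a nonempty open interval there is a discriminatory symmetric equilibrium with four messages, in which all players use pure strategies and all mechanisms are deterministic.
\end{theorem}

This covers the uniform priors on $[0,1]$ and $[\frac12,2]$. The messages are $A,B,C,D$, and the seller sells only after the pairs $\{A,C\}$ and $\{B,D\}$. There are cutoffs $p_F<k_1<k_2<k_3<\uv$ and numbers $0<\xi_0<\xi_1<\xi_2<\xi_3$ such that a bidder's overall probability of winning is zero below $p_F$ and is otherwise
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
&[p_F,k_1)&[k_1,k_2)&[k_2,k_3)&[k_3,\uv]\\\hline
A&\xi_0&\xi_0&\xi_0&\xi_0\\
B&\xi_0&\xi_1&\xi_1&\xi_1\\
C&\xi_0&\xi_1&\xi_2&\xi_2\\
D&\xi_0&\xi_1&\xi_2&\xi_3
\end{array}
\end{equation}
Utility is the integral of this probability. Messages $A$, $B$ and $C$ are sent only by types up to $k_1$, $k_2$ and $k_3$ respectively, so every type best responds. Because only four prices are ever charged, the optimality of the mechanisms reduces to equalities at finitely many points and inequalities elsewhere. This leaves room to assign the types without randomization. The proof is in Appendix \ref{app:pure}. By Corollary \ref{cor:local}, any such strategy must switch between messages infinitely often.

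\section{Extensions and robustness}\label{sec:ext}

The two results of this section assume neither symmetry nor any restriction on strategies.

\subsection{The value of commitment}

With full commitment the seller earns $\Pi^*=\E\max\{c,\varphi(v_1),\dots,\varphi(v_n)\}$. Corollary 1 of \citet{yan} shows that symmetric monotone equilibria give her less. The equilibria that he excludes cannot close the gap, even approximately.

\begin{proposition}\label{prop:gap}
The supremum of the seller's payoff over all equilibria and all message spaces is strictly less than $\Pi^*$.
\end{proposition}

To come close to $\Pi^*$, she must learn almost perfectly which bidders are above $\varphi^{-1}(c)$. With that information she could earn more than $\Pi^*$, which no equilibrium allows.

\subsection{Low outside options}

When $\lv>0$, Theorem \ref{thm:mixed} cannot be extended to every $c$.

\begin{proposition}\label{prop:low}
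Let $0<\lv<p_F$. If $c$ is close enough to $\lv$, then in every equilibrium the seller always runs the second-price auction with reserve $p_F$.
\end{proposition}

\subsection{Discussion}

For priors with $\lv=0$, Theorem \ref{thm:mixed} settles the existence of discriminatory equilibria completely. For $\lv>0$, I do not claim that $c_0$ is the exact cutoff. Theorem \ref{thm:pure} shows that purity cannot replace monotonicity, but I have not determined whether pure symmetric discriminatory equilibria exist for $n\geq3$ or for all $c>c_0$. The seller's best equilibrium also remains unknown.

\section{Conclusion}

In symmetric equilibria of pre-auction communication, the absence of discrimination forces a single second-price auction and a veto for every bidder. A mild local restriction on strategies delivers this outcome, but incentives alone do not. Equilibria with discriminatory auctions exist for every regular prior, and they can serve the seller better than any symmetric monotone equilibrium. The prediction of a simple auction thus rests on how bidders use language, whereas the seller's loss from her lack of commitment does not.

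\appendix
\section{Appendix: Omitted proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:menu}]
Call $p$ \emph{dominated} for $m$ if $pS_m(p)<p'S_m(p')$ for some $p'>p$. I first show that $U_i(\cdot\mid m)$ is affine near every dominated $p$. Since $zS_m(z)$ is upper semicontinuous, there is an open interval $N\ni p$ below $p'$ on which $zS_m(z)<p'S_m(p')$.

Fix an optimal mechanism after a profile with $m_i=m$. The function $u_i(\cdot\mid\bm)$ is convex, has slopes in $[0,1]$, and vanishes up to the lowest type. So $u_i(v\mid\bm)=\int(v-z)^+\nu(dz)$ for a measure $\nu$ on $\mathbb R_+$ of mass at most one. In interim terms, bidder $i$ is offered a random price $z$ drawn from $\nu$, with possible rationing when his value equals $z$. The offer $z$ raises at most $zS_m(z)$. Replace all offers in $N$ by $p'$. This weakly lowers the interim allocation of every type, so it can be implemented by sometimes withholding the good. It preserves Bayesian incentive compatibility and individual rationality, and it does not affect the other bidders. It raises revenue unless $\nu(N)=0$. So $u_i(\cdot\mid\bm)$ is affine on $N$. As $N$ depends only on $m$, so is $U_i(\cdot\mid m)$.

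(i) For almost every $m$, best responses and continuity give $U_i(\cdot\mid m)=U_i$ on $\supp F_m$. At the lowest support point both functions are zero, so they vanish below it and that point is at most $r_i$. Every price inside a gap of the support is dominated, so $U_i(\cdot\mid m)$ is affine across the gap. The convex function $U_i$ lies weakly above it and agrees with it at both ends of the gap, so the two agree throughout.

(ii) If $p<b_m$ is dominated, then $U_i$ is affine near $p$ by (i), so $p\notin K_i$. If $p<b_m$ and $F_m([p,p+\epsilon))=0$, then a slightly higher price dominates $p$.

Finally, suppose $r_i<\uv$. For $p>r_i$, we have $r_iS_m(r_i)\geq pS_m(p)$ by (ii) if $m$ is active, and trivially otherwise. Averaging gives $r_iS(r_i)\geq pS(p)$ for all $p>r_i$, so $r_i\geq p_F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
The set $(r,\uv)\setminus K$ has countably many components $J$, and their left endpoints belong to $K$. Discard the null set of messages with an atom at one of these endpoints. If $b_m>\inf J$, then $U(\cdot\mid m)$ is convex, lies weakly below the affine function $U$ on $J$, and equals it on a subinterval. So it is affine on $J$. An average of convex functions is affine only if almost all of them are. Hence, for almost every $\bm$ with $\rho(\bm)>0$, every $j$, and every $J$ with $b_{m_j}>\inf J$, bidder $j$'s interim allocation is constant on $J\cap\supp F_{m_j}$. His ex post allocation is monotone in his own value, so
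\begin{equation}\label{eq:flat}
\text{any two types in $J\cap\supp F_{m_j}$ get the same allocation for almost every $v_{-j}$.}
\end{equation}

Fix such a profile at which the good almost surely goes only to a highest value, and take active messages $m_i,m_j$. Fix $0<y<\min\{b_{m_i},b_{m_j}\}$, and write $p_i=\tilde p_{m_i}(y)$ and $p_j=\tilde p_{m_j}(y)$. Both are at least $r$. Suppose that $p_j<p_i$. Because $p_j$ is an optimal price, $F_{m_j}([p_j,z))>0$ for every $z>p_j$. By Lemma \ref{lem:menu}(i), every bidder is below any given $z>r$ with positive probability. There are two cases.

\emph{Case 1: some $z\in K$ lies in $(p_j,p_i)$.} Lemma \ref{lem:menu}(ii) gives $F_{m_i}([z,p_i))>0$. So with positive probability $v_i\in[z,p_i)$, $v_j\in[p_j,z)$, and all other values are below $z$. Bidder $i$ then has the strictly highest value, but $\tilde Y_j>y\geq\tilde Y_i$ by \eqref{eq:Y}. By Lemma \ref{lem:trunc} the good goes to somebody else, contrary to (a).

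\emph{Case 2: $(p_j,p_i)$ lies in one component $J$.} Let $a=\inf J\leq p_j$. As there is no atom at $a$, we can choose $z\in(a,p_i)$ such that $I=[p_j,p_i)\cap(z,p_i)$ has positive $F_{m_j}$-measure. Both $b_{m_i}$ and $b_{m_j}$ exceed $a$, so by Lemma \ref{lem:menu}(ii) both posteriors put mass on every interval $(a,a+\epsilon)$. Choose $z'\in(a,z)$ with $F_{m_i}((z',z))>0$. Let $E$ be the event that $v_i\in(z',z)$ and all values other than $v_i,v_j$ are below $z$. It has positive probability. On $E$, a type $v_j\in I$ has the strictly highest value and has $\tilde Y_j>0$. The good is therefore sold, and by (a) it is sold to $j$. By \eqref{eq:flat}, types $v_j\in(a,z')$ also win on $E$, contrary to (a).

So $\tilde p_{m_i}=\tilde p_{m_j}$ on $(0,\min\{b_{m_i},b_{m_j}\})$. By \eqref{eq:ode}, the two profit functions are proportional there. Each is continuous and vanishes exactly from its highest type onward. Hence $b_{m_i}=b_{m_j}$, and they are proportional everywhere.
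\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:veto}]
By Lemma \ref{lem:trunc}, the only mechanism run is the second-price auction with reserve $r$. With $q(m)=S_m(r)$, we have $\tRev(\bm)=R_r(q(m_1),\dots,q(m_n))$. Observe that
\begin{equation}\label{eq:sure}
\text{a profile that is run and has a nonactive message also has a message with $q=1$.}
\end{equation}
Otherwise there is positive probability that all values are below $r$ while the nonactive bidder has $Y_i>0$. An optimal mechanism must then sell, contrary to Lemma \ref{lem:trunc}.

\emph{Case 1: $q$ is not almost surely constant on active messages.} By Lemma \ref{lem:menu}(i), every active message $m$ leads to a sale process with the same probability, namely $\E[\rho(m,\bm_{-i})]=U'(\uv-)$. Split the active messages at a level of $q$ into a lower and an upper set, each of positive probability. For $m$ in the lower set and $m'$ in the upper set, \eqref{eq:run} and the strict monotonicity of $R_r$ give $\rho(m,\cdot)\leq\rho(m',\cdot)$. The two have equal expectations, so they agree almost everywhere. Thus $\rho$ does not depend on which active message any bidder sends. Active messages with $q<1$ have positive probability, so \eqref{eq:sure} forces $\rho=0$ whenever a message is nonactive. On all-active profiles $\rho$ is then a positive constant. So $\tRev\geq c$ on these profiles, strictly so with positive probability, and the constant is $1$.

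\emph{Case 2: $q=q_0$ on active messages.} Suppose that profiles with a nonactive message are run with positive probability. Then $r>\lv$, $q_0=1$ by \eqref{eq:sure}, and $R_r(0,1,\dots,1)\geq c$. I now argue as in Yan's Lemma 5. All types below $r$ send nonactive messages, so nonactive messages $m$ with $b_m>\varphi(r)$ have positive probability. Against $n-1$ active rivals, the variable $Z$ in \eqref{eq:rev} has support $[\varphi(r),\uv]$, so $\E\,\pi_m(Z)>0$. At such profiles $\Rev>\E Z=\tRev\geq c$. The seller must run a mechanism there, which contradicts \eqref{eq:run}. So only all-active profiles are run, and $R_r(q_0,\dots,q_0)\geq c$. If this inequality is strict, all of them are run. If it is an equality, then $\Rev=c$ at all of them by \eqref{eq:run}. This proves (c).

In both cases the second-price auction is an optimal action after all-active profiles, and the outside option is optimal after all others. Merge the messages, and let the seller run the auction after the all-active profile with her previous average probability. Both actions remain optimal, since the revenue of a fixed auction is linear in each posterior while $\Rev$ is convex in it. Since either $\rho$ or $q$ was constant over active messages, the merged active message gives each type $v$ the utility $U(v)$. The merged nonactive message gives zero. So bidders still best respond, and payoffs are unchanged.
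\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:param}]
It suffices to find $\tau$ that satisfies the last condition of the lemma and
\begin{equation}\label{eq:bracket}
R_{r_0}(\lv/r_0,\dots,\lv/r_0)<c<R_{r_0}(\bar q,\dots,\bar q)=\Rev(H,\dots,H).
\end{equation}
Indeed, there is then $q_1\in(\lv/r_0,\bar q)$ with $R_{r_0}(q_1,\dots,q_1)=c$, and any $q$ slightly below $q_1$ works.

If $c<R_0$, take $\tau=\lv$. Then \eqref{eq:bracket} reads $c_0<c<R_0$.

Suppose $c\geq R_0$. As $\tau$ rises from $\lv$ to $\uv$, $\Rev(H,\dots,H)$ increases strictly and continuously from $R_0$ to $\uv$. Let it equal $c$ at $\tau_0$. The first inequality in \eqref{eq:bracket} holds at $\tau_0$. For $\tau_0=\lv$ it is the hypothesis $c>c_0$, and for $\tau_0>\lv$ it follows from $r_0\bar q=\pi_H(0)\geq\tau_0>\lv$. Also $\pi_{\delta_{\tau_0}}\leq\pi_H$, strictly on $(\tau_0,\uv)$, so $\Rev(\delta_{\tau_0},H,\dots,H)<c$ by \eqref{eq:rev}. By continuity, any $\tau$ slightly above $\tau_0$ works.
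\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
Since $F_s\to H$ in total variation, $\pi_s\to\pi_H$ uniformly and $b_s\to\uv$. Payments are bounded, so the mechanism run after $(s,\dots,s)$ is asymptotically optimal for $(H,\dots,H)$. Its revenue under these distributions is $\E\sum_i\varphi(v_i)x_i$, and the pointwise maximizer of this expression is almost surely unique. Its allocation therefore converges in $L^1(H^n)$ to that of the second-price auction with reserve $r_0$. Put $X(v)=(F(v)-F(\tau))^{n-1}$. Since $w$ has probability $O(\epsilon)$, Lemma \ref{lem:menu}(i) gives
\[
U(v)\to\int_{r_0}^vX(z)\,dz\qquad\text{uniformly on }[r_0,\uv].
\]
Three things follow. The reserve tends to $r_0$. The one-sided derivatives of $U$ converge to $X$ on $(r_0,\uv)$. Since $X$ is strictly increasing, every open subinterval of $(r_0,\uv)$ meets $K$ for small $\epsilon$.

Fix $y\in(0,\uv)$, and let $\Lambda$ be the probability that all rivals of a given bidder send $s$ and have $Y_j\leq y$. The convex functions $\pi_s$ converge to $\pi_H$, which is differentiable at $y$, so \eqref{eq:Y} gives $\Lambda\to X(p_H(y))$. A sender of $w$ with $Y_w>y$ wins with probability at least $\Lambda$. One with $Y_w\leq y$ wins with probability at most $\Lambda+O(\epsilon)$. In either case his probability of winning is a subgradient of $U$ at his value.

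I claim that $p_w(y)\to p_H(y)$ along any sequence with $b_w>y$. Recall that $p_w(y)\geq r_0$ by \eqref{eq:floor}. If the claim fails, one of the following holds along a subsequence.
\begin{itemize}
\item $p_w(y)<z<p_H(y)$ for a fixed $z$. A positive mass of senders of $w$ lies in $[p_w(y),z)$. They have $Y_w>y$, so $\Lambda\leq U'(z+)$. In the limit $X(p_H(y))\leq X(z)$, which is false.
\item $p_H(y)<z<z'<p_w(y)$ for fixed $z,z'$. By Lemma \ref{lem:menu}(ii), a positive mass of senders of $w$ lies in $(z,z')$ for small $\epsilon$. They have $Y_w\leq y$, so $U'(z+)\leq\Lambda+O(\epsilon)$. In the limit $X(z)\leq X(p_H(y))$, which is false.
\end{itemize}
This proves the claim. It implies $b_w\to\uv$. Indeed, if $b_w\to b<\uv$ along a subsequence, choose $y\in(0,b)$ with $p_H(y)>b$. Then $p_w(y)\leq b_w$ contradicts the claim. So both messages are eventually active.

By monotonicity and \eqref{eq:floor}, also $p_w(0)\to r_0=p_H(0)$. As $p_H$ is continuous, $p_w\to p_H$ uniformly on compact subsets of $[0,\uv)$. Finally, $r_0q\leq\pi_w(0)\leq p_w(0)q$, while $\pi_H(0)=r_0\bar q$. Formula \eqref{eq:ode} now gives $\pi_w\to(q/\bar q)\pi_H$ pointwise. The convergence is uniform because the functions are $1$-Lipschitz and vanish above $\uv$.
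\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Let $r^*=\varphi^{-1}(c)$ and $I_i=\mathbf 1\{v_i\geq r^*\}$. Let $\Pi^\dagger$ be the payoff of a seller who observes $(I_1,\dots,I_n)$ and then acts optimally. She can obtain $\Pi^*$ by running the second-price auction with reserve $r^*$ whenever some $I_i=1$. When exactly one $I_i=1$ she can do strictly better, by \eqref{eq:rev}. The high bidder's virtual type has support $[c,\uv]$, and a low bidder's profit function is positive below $r^*>c$. So $\Pi^\dagger>\Pi^*$.

An equilibrium induces a Bayesian incentive compatible, individually rational direct mechanism. Let $\Phi=\max\{0,\varphi(v_1),\dots,\varphi(v_n)\}$, and let $E$ be the event that the seller's decision differs from the rule of running a mechanism exactly when some $I_i=1$. By the virtual surplus formula, her payoff $\Pi$ satisfies
\[
\Pi\leq\Pi^*-\E\big[\,|\Phi-c|\,\mathbf 1_E\big].
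\]
Suppose that $\Pi\to\Pi^*$ along a sequence of equilibria. Since $\Phi\neq c$ almost surely, $\Pr(E)\to0$.

The seller can then guess $I_i$ from $m_i$ as follows. She simulates the rivals' messages conditional on all their values being below $r^*$, applies her own strategy, and guesses $1$ if it calls for a mechanism. The guess is wrong with probability at most $\Pr(E)/F(r^*)^{n-1}$. Let her act as if all the guesses were right, using the mechanisms of Myerson's theorem on the full type space. Her payoffs lie in $[0,\uv]$, so this deviation earns at least $\Pi^\dagger-n\uv\Pr(E)/F(r^*)^{n-1}$. This eventually exceeds $\Pi^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Fix $p\in(\lv,p_F)$, and take $c$ so close to $\lv$ that
\[
\eta:=\frac{c-\lv}{p-\lv}<\min\{\lv/\uv,\ F(p_F)-F(p)\}.
\]
The seller can offer the price $p$ to bidder $i$ and, if he refuses, sell to another bidder at $\lv$. Hence $\Rev(\bm)>c$ whenever some $S_{m_i}(p)>\eta$.

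Suppose that $\Rev(\bm)\leq c$ with positive probability. At such profiles $S_{m_i}(p)\leq\eta$ for all $i$. Any price of at least $p$ then raises less than $\lv$ from bidder 2, so $p_{m_2}(0)<p$. Thus $v_2<p$ and $Y_2>0$ with positive probability. Replace $m_1$ by a message $m_1'$ with $F_{m_1'}([p,p_F))>\eta$. Such messages have positive probability, and the new profile is run. With positive probability all values are below $p_F$ and $Y_2>0$, so the good is sold to a value below $p_F$. This contradicts Lemmas \ref{lem:menu} and \ref{lem:trunc}.

So the seller always runs a mechanism. She earns at least $R_0$, since she could ignore the messages. The induced direct mechanism is therefore optimal under the prior, which makes it the second-price auction with reserve $p_F$.
\end{proof}

\section{Discriminatory equilibria in pure strategies}\label{app:pure}

This appendix proves Theorem \ref{thm:pure}. Rescale values so that $\uv=1$. Put
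\[
r=p_F,\qquad \mu=rS(r)\in(\lv,r),\qquad \Delta(v)=\mu-vS(v).
\]
The function $\Delta$ is positive except at $r$, has a positive derivative above $r$, and satisfies $\Delta(1)=\mu$. Let $L$ be a Lipschitz constant of $f$, and let $\underline f=\min f$. Fix $y_0\in(r,1)$ with
\[
\Delta(y_0)>\tfrac23\mu\qquad\text{and}\qquad L(1-y_0)<\underline f .
\]
Fix also $\beta\in(\lv,\mu)$, which will be chosen close to $\mu$. Limits are taken as $\delta\downarrow0$, and all assertions are for small $\delta$.

\subsection{A mixed strategy}

I describe a strategy by the probability $T_m(v)$ that a bidder has value at least $v$ and sends $m$. Let $\lambda_m=T_m(\lv)$.

\emph{The rare messages $C$ and $D$.} Put
\[
k_2=1-\delta,\quad h=S(k_2),\quad h_C=\tfrac{1+\delta^2}{2}h,\quad h_D=\tfrac{1-\delta^2}{2}h,\quad \xi_0=\tfrac{1-\beta}{2\beta}h .
\]
For $N\in\{C,D\}$, let $\lambda_N=\xi_0+h_N$ and $\beta_N=h_N/\lambda_N$. Then $\beta_N\to\beta$ and $0<\beta_C-\beta_D=O(\delta^2)$. On $[\lv,k_2]$, set
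\[
T_N(v)=\min\{\lambda_N,\ k_2h_N/v\},\qquad W=S-T_C-T_D .
\]
The remainder $W$ has density $f-O(\delta)$, and $W(k_2)=0$. On $[\mu,k_2]$ we have $vW(v)=Q-\Delta(v)$, where $Q=\mu-k_2h$.

Choose $y=y(\delta)\to y_0$ such that $(v-y)W(v)$ has a unique maximizer $k_1$. This excludes only countably many $y$, because maximizers increase with $y$. Then $k_1\to\varphi^{-1}(y_0)\in(y_0,1)$. The function $(v-y)S(v)$ is strictly decreasing on $[k_2,1]$, so we can define $k_3\in(k_2,1)$ by
\begin{equation}\label{eq:k3}
(k_3-y)S(k_3)=(k_2-y)h_D .
\end{equation}
On $[k_2,k_3]$, set $T_D(v)=(k_2-y)h_D/(v-y)$ and $T_C=S-T_D$. All types above $k_3$ send $D$.

\emph{The common messages $A$ and $B$.} Put
\[
\lambda_A=\tfrac12\big(W(\lv)-W(k_1)\big),\qquad \lambda_B=\tfrac12\big(W(\lv)+W(k_1)\big).
\]
Choose $\theta$ so that $\mu_A=\theta Q/\lambda_A$ and $\mu_B=(1-\theta)Q/\lambda_B$ satisfy $\mu_A-\mu_B=\delta^{3/2}$. Then $\theta$ and $\lambda_A$ both tend to $\frac12F(\varphi^{-1}(y_0))\in(0,\frac12)$, and $\mu_A,\mu_B\to\mu$. Set
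\[
T_A(v)=\begin{cases}
\theta W(v)+\big(\lambda_A-\theta W(\lv)\big)\dfrac{(\mu-v)^+}{\mu-\lv},& v\in[\lv,r],\\[2mm]
\big(\theta Q-\frac34\Delta(v)\big)^+/v,& v\in[r,k_2],
\end{cases}
\qquad T_B=W-T_A .
\]
The highest sender of $A$ satisfies $\Delta(b_A)=\frac43\theta Q<\frac23\mu$, so $b_A<y$. On $[r,k_2]$,
\[
vT_B(v)=\min\{(1-\theta)Q-\tfrac14\Delta(v),\ Q-\Delta(v)\}.
\]
The points $k_2\beta_D,k_2\beta_C,\mu,r,b_A,k_1,k_2,k_3$ divide $(\lv,1)$ into open \emph{pieces}. On each piece, every $T_m$ has a continuous density that is either positive or identically zero. So the $T_m$ define a strategy.

\begin{lemma}\label{lem:prices}
Let $z=k_2-2h/\underline f$.
\begin{enumerate}
\item[(i)] $r$ uniquely maximizes $vT_A(v)$ and $vT_B(v)$, and $k_1$ uniquely maximizes $(v-y)T_B(v)$.
\item[(ii)] Each of $r,k_1,k_2$ maximizes $vT_C(v)$ and $vT_D(v)$.
\item[(iii)] $k_2$ maximizes $(v-z)T_C(v)$. For $C$, at the costs $0$ and $z$, the price $k_2$ is strictly better than every higher price.
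\item[(iv)] Both $k_2$ and $k_3$ maximize $(v-y)T_D(v)$, and $k_3$ maximizes $(v-k_2)T_D(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $[\mu,k_2]$ the first claim follows from the formulas in terms of $\Delta$. On $[\lv,\mu]$, the ratio $vT_m(v)/(rT_m(r))$ converges uniformly to $vS(v)/\mu\leq S(\mu)<1$ for $m=A,B$. The second claim holds because $T_B=W$ above $y$.

(ii)--(iv) Recall that raising the cost favors the higher of any two prices. On $[\lv,k_2]$, the function $vT_N(v)$ attains its maximum at every point of $[r,k_2]$. So $k_2$ is at least as good as every lower price at every nonnegative cost.

On $(k_2,k_3)$, we have $T_C<h$, and the density of $C$ is $f-O(\delta)\geq\underline f/2$. Thus $(v-z)T_C(v)$ is strictly decreasing there. This gives (iii), and (ii) for $C$.

The function $(v-y)T_D(v)$ is constant on $[k_2,k_3]$ and decreasing afterwards. This gives (ii) for $D$ and the first part of (iv). For the last part it remains to show that $\varphi(k_3)\geq k_2$. Let $e=k_3-k_2\leq h/\underline f$. We have $h-S(k_3)\leq f(k_3)e+Le^2$, and \eqref{eq:k3} gives $2S(k_3)\leq h-he/(1-y)$. Therefore
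\[
f(k_3)e-S(k_3)\ \geq\ h-2S(k_3)-Le^2\ \geq\ he\Big(\frac1{1-y}-\frac L{\underline f}\Big)\ \geq\ 0.\qedhere
\]
\end{proof}

\subsection{Purification}

Take a piece on which $j\geq2$ messages are used. Let $m_0=B$ if the piece lies below $k_2$, and let $m_0=C$ if it is $(k_2,k_3)$. On this piece all the inequalities that Lemma \ref{lem:prices} asserts for $m_0$ are strict.

Choose a positive $C^1$ function $\zeta\leq\delta^2$ on the piece that tends to zero at its ends. By summing bump functions with small weights, we can make $\zeta$ and $|\zeta'|$ smaller than any given positive continuous function on the piece. Replace $T_m$ by $T_m-\zeta$ for each used message $m\neq m_0$, and replace $T_{m_0}$ by $T_{m_0}+(j-1)\zeta$. With $|\zeta'|$ small enough, the densities remain positive.

Next, cut the piece into a locally finite family of intervals, each with prior mass less than the minimum of $\zeta$ on it. Divide each interval into consecutive subintervals, one for each used message, with the mass that the message has in that interval. This defines a pure strategy, and it moves each tail by less than $\zeta$.

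Relative to the original strategy, $T_m$ has weakly decreased for $m\neq m_0$, every tail has moved by at most $4\zeta$, and nothing has changed at the ends of the piece. With $\zeta$ small enough, the strict inequalities for $m_0$ survive. Doing this on every such piece gives a pure strategy for which Lemma \ref{lem:prices} still holds, with the same maximal values, and for which $b_A<y$, $b_B\leq k_2$ and $b_C\leq k_3$. From now on I use this strategy.

\subsection{The decision to sell}

By Lemma \ref{lem:prices}, $\pi_C$ is affine on $[0,z]$, and $\pi_D$ is affine on $[0,y]$ and on $[y,k_2]$. By \eqref{eq:Y}, $Y_N$ has mean $k_2\beta_N$ and equals zero with probability $1-\beta_N$. When $Y_C$ is positive it is at least $z$. The variable $Y_D$ equals $y$ with probability
\[
g=\frac{h_D-S(k_3)}{\lambda_D}=\beta_D\,\frac{k_3-k_2}{k_3-y},
\]
and its other positive values are at least $k_2$. Since $h/(2\max f)\leq k_3-k_2\leq\delta$, the number $g$ is of exact order $\delta$.

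We also have $\pi_A(0)=\mu_A$, $\pi_B(0)=\mu_B$ and $\pi_A(y)=\pi_B(k_2)=0$. Moreover, $\pi_B(z)\leq(k_2-z)S(z)/\lambda_B=O(\delta^2)$, while $\pi_B(y)=(k_1-y)W(k_1)/\lambda_B$ has a positive limit. Hence \eqref{eq:rev} gives
\begin{align*}
\Rev(A,C)&=k_2\beta_C+(1-\beta_C)\mu_A, &
\Rev(B,C)&=k_2\beta_C+(1-\beta_C)\mu_B+O(\delta^2),\\
\Rev(A,D)&=k_2\beta_D+(1-\beta_D)\mu_A, &
\Rev(B,D)&=k_2\beta_D+(1-\beta_D)\mu_B+g\,\pi_B(y).
\end{align*}
Since $g\,\pi_B(y)$ is of order $\delta$, $\mu_A-\mu_B=\delta^{3/2}$, $0<\beta_C-\beta_D=O(\delta^2)$ and $k_2>\mu_A$,
\[
\Rev(B,D)>\Rev(A,C)>\Rev(A,D)>\Rev(B,C).
\]
All four revenues tend to $\beta+\mu-\beta\mu\in(\lv,1)$.

For the remaining pairs, use the inequality $\max\{Y,Y'\}\leq Y+Y'-YY'$ for $Y,Y'\in[0,1]$, which is strict when both lie in $(0,1)$. Two messages from $\{C,D\}$ yield at most $2\beta-\beta^2+o(1)$, and $2\beta-\beta^2<\beta+\mu-\beta\mu$. The posterior tails after $A$ and $B$ converge uniformly to atomless limits that do not depend on $\beta$ and have monopoly revenue $\mu$. Under these limits $Y$ has mean $\mu$ and is almost surely below $1$. So the revenue from two messages in $\{A,B\}$ tends to a limit that is strictly below $2\mu-\mu^2$ and does not depend on $\beta$. Choose $\beta$ so close to $\mu$ that $\beta+\mu-\beta\mu$ exceeds these three limits.

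Now fix a small $\delta$ and any $c\in(\Rev(A,D),\Rev(A,C))$. The seller strictly prefers to run a mechanism after $\{A,C\}$ and $\{B,D\}$, and she strictly prefers her outside option after every other pair.

\subsection{The mechanisms}

Put $\xi_1=\lambda_D-S(k_3)$, $\xi_2=\lambda_A$ and $\xi_3=\lambda_B$. Then $0<\xi_0<\xi_1<\xi_2<\xi_3$ and $\xi_1=O(\delta)$. For $M\in\{A,B\}$ and $j=0,1$, choose $a_M^j<r$ with $\lambda_M-T_M(a_M^j)=\xi_j$. Write $v_m$ for the report of the bidder who sent $m$. The good is awarded by the first rule that applies.
\begin{itemize}
\item After $\{A,C\}$: to $C$ if $v_C\geq k_2$; to $A$ if $v_A\geq r$.
\item After $\{B,D\}$: to $D$ if $v_D\geq k_3$; to $B$ if $v_B\geq k_1$; to $D$ if $v_D\geq k_2$; to $B$ if $v_B\geq r$.
\item If none of these applies, let $(M,N)$ be $(A,C)$ or $(B,D)$ as appropriate. The good goes to $N$ if $v_N\geq r$ and $v_M<a_M^0$, or if $v_N\geq k_1$ and $v_M<a_M^1$. Otherwise it is unsold.
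\end{itemize}
Each bidder's allocation is monotone in his own report, and the winner pays his lowest winning report. So the mechanisms are deterministic, individually rational and dominant-strategy incentive compatible.

After $\{A,C\}$, the sender of $C$ always faces one of the prices $r,k_1,k_2$, each of which raises $k_2\beta_C$. The sender of $A$ faces the price $r$ with probability $1-\beta_C$ and cannot win otherwise. The total is $\Rev(A,C)$.

After $\{B,D\}$, let $\omega=W(k_1)/\lambda_B$. The sender of $B$ faces $r$ with probability $1-\beta_D$ and $k_1$ with probability $g$, so he pays $(1-\beta_D)\mu_B+gk_1\omega$ on average. The sender of $D$ faces $k_3$ with probability $\omega$, and by \eqref{eq:k3} this price raises $k_2\beta_D-yg$. Otherwise he faces one of $r,k_1,k_2$, each of which raises $k_2\beta_D$. The total is
\[
k_2\beta_D+(1-\beta_D)\mu_B+g\omega(k_1-y)=\Rev(B,D).
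\]
So both mechanisms are optimal.

Finally, the identities
\[
\lambda_C-T_C(k_2)=\lambda_D-T_D(k_2)=\xi_0,\qquad \lambda_D-T_D(k_3)=\xi_1,\qquad \lambda_B-T_B(k_1)=\lambda_A=\xi_2,
\]
together with the choice of the $a_M^j$, show that the probabilities of winning are those in \eqref{eq:table}. Since $b_A<k_1$, $b_B\leq k_2$ and $b_C\leq k_3$, bidders best respond. This is a symmetric equilibrium in pure strategies. It is discriminatory, because a sender of $A$ with a value in $(r,b_A)$ beats a sender of $C$ with a value in $(k_1,k_2)$, and this event has positive probability.\qed

\begin{thebibliography}{99}

\bibitem[Alijani et~al.(2022)]{abmw}
Alijani, R., S. Banerjee, K. Munagala, and K. Wang (2022). The limits of an information intermediary in auction design. \emph{Proceedings of the 23rd ACM Conference on Economics and Computation}, 849--868.

\bibitem[Bergemann et~al.(2015)]{bbm}
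Bergemann, D., B. Brooks, and S. Morris (2015). The limits of price discrimination. \emph{American Economic Review} 105, 921--957.

\bibitem[Bulow and Roberts(1989)]{br}
Bulow, J., and J. Roberts (1989). The simple economics of optimal auctions. \emph{Journal of Political Economy} 97, 1060--1090.

\bibitem[Crawford and Sobel(1982)]{cs}
Crawford, V., and J. Sobel (1982). Strategic information transmission. \emph{Econometrica} 50, 1431--1451.

\bibitem[Fan(1952)]{fan}
Fan, K. (1952). Fixed-point and minimax theorems in locally convex topological linear spaces. \emph{Proceedings of the National Academy of Sciences} 38, 121--126.

\bibitem[Farrell and Gibbons(1989)]{fg}
Farrell, J., and R. Gibbons (1989). Cheap talk can matter in bargaining. \emph{Journal of Economic Theory} 48, 221--237.

\bibitem[Glicksberg(1952)]{glicksberg}
Glicksberg, I. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society} 3, 170--174.

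\bibitem[Hidir and Vellodi(2021)]{hv}
Hidir, S., and N. Vellodi (2021). Privacy, personalization, and price discrimination. \emph{Journal of the European Economic Association} 19, 1342--1363.

\bibitem[Kuang et~al.(2026)]{klly}
Kuang, Z., S. Li, Y. Liu, and Y. Yu (2026). Strategy-proof market segmentation against price discrimination. arXiv:2603.20609.

\bibitem[Monteiro and Svaiter(2010)]{ms}
Monteiro, P., and B. Svaiter (2010). Optimal auction with a general distribution: Virtual valuation without densities. \emph{Journal of Mathematical Economics} 46, 21--31.

\bibitem[Myerson(1981)]{myerson}
Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.

\bibitem[Quint and Hendricks(2018)]{qh}
Quint, D., and K. Hendricks (2018). A theory of indicative bidding. \emph{American Economic Journal: Microeconomics} 10, 118--151.

\bibitem[Yan(2026)]{yan}
Yan, E. (2026). Pre-auction strategic communication. arXiv:2603.17733.

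\end{thebibliography}
\end{document}
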